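\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\G{\Gamma}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\wh{\widehat}
\def\e{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Bounding the ranks of direct powers\\ by their finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d(G^n)$ be the least number of generators of the $n$th direct power of a
finitely-generated group $G$. A problem that goes back to the work of Wiegold
and Wilson asks which rates of growth between constant and logarithmic this
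sequence can have. We prove that there is a gap: either $G$ has a non-trivial
finite quotient, and the growth is at least logarithmic, or else
$d(G^n)=O(\sqrt{\log n})$. More generally, the rank of a direct product of $n$
perfect $k$-generator groups exceeds the rank of its profinite completion by
$O_k(\sqrt{\log n})$. For rings the corresponding error is
$O_k((\log\log n)^2)$. We do not decide whether $d(G^n)$ must be bounded when
$G$ has no non-trivial finite quotient.
\end{abstract}

\section{Introduction}

The {\em rank} $d(G)$ of a finitely-generated group $G$ is the least size of a
generating set, and the {\em growth sequence} of $G$ is the sequence
$d(G),d(G^2),d(G^3),\dots$ of ranks of its direct powers. Finite quotients give
lower bounds for this sequence. If $G$ maps onto a cyclic group of prime order,
then $d(G^n)\ge n$. If $G$ maps onto any finite group $S\neq 1$, then $G^n$ has
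at least $n$ homomorphisms to $S$, so $d(G^n)\ge \log n/\log|S|$. (All logarithms
are to base $2$.) One would like to know how much of the growth of $d(G^n)$ is
explained in this way.

Growth sequences of finite groups were studied by Hall \cite{Ha}, and by Wiegold
in a series of papers beginning with \cite{Wi}. Wiegold and Wilson \cite{WW} took
up the infinite case. The growth is linear if $G$ is not perfect, and at most
logarithmic if $G$ is perfect; if $G$ is infinite and simple then
$d(G^n)\le d(G)+1$ for all $n$. These results determine the order of growth
whenever $G$ has a non-trivial finite quotient. For the remaining groups they
leave open the question of which rates between constant and logarithmic can
occur; see also \cite{SW}, \cite{Wise} and \cite{QR}. We shall exclude every
rate faster than $\sqrt{\log n}$.

\begin{theorem}\label{t:main}
If $G$ is a finitely-generated group with no non-trivial finite quotient, then
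$d(G^n)=O(\sqrt{\log n})$.
\end{theorem}

As far as we know, no bound of the form $(\log n)^{1-\e}$ was previously
available for this class of groups. Together with the results of \cite{WW},
Theorem~\ref{t:main} gives the following trichotomy.

\begin{corollary}\label{c:gap}
For every finitely-generated group $G$, exactly one of the following holds:
\begin{enumerate}
\item[{\rm (a)}] $G$ is not perfect, and $d(G^n)\asymp n$;
\item[{\rm (b)}] $G$ is perfect and has a non-trivial finite quotient, and
$d(G^n)\asymp\log n$;
\item[{\rm (c)}] $G$ has no non-trivial finite quotient, and
$d(G^n)=O(\sqrt{\log n})$.
\end{enumerate}
In particular, no growth sequence has order $\log n/\log\log n$, or order
$(\log n)^\alpha$ with $1/2<\alpha<1$.
\end{corollary}

This falls short of a complete solution of the problem: we do not know whether
the sequence in case (c) can be unbounded. Wise \cite{Wise} conjectured that
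$d(G^n)\to\infty$ for every non-trivial word-hyperbolic group $G$. A hyperbolic
group that is not residually finite has recently been announced \cite{OAI}, and
by \cite{KW} its existence implies that case (c) contains infinite hyperbolic
groups. For these, Theorem~\ref{t:main} limits the rate at which Wise's
conjecture could hold. None of our proofs depends on \cite{OAI}.

Theorem~\ref{t:main} is a special case of a uniform statement in which the
factors may differ and may have finite quotients. We write $\wh d(\G)$ for the
largest rank of a finite quotient of a finitely-generated group $\G$. This is
the least number of topological generators of the profinite completion of $\G$,
and clearly $\wh d(\G)\le d(\G)$.

\begin{theorem}\label{t:product}
There is an absolute constant $C$ such that if $G_1,\dots,G_n$ are perfect groups,
each generated by $k\ge1$ elements, and $\G=G_1\times\dots\times G_n$, then
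$$d(\G)\le \wh d(\G)+C\big(\sqrt{k\log n}+k\log 2k\big).$$
\end{theorem}

Quick and Ru\v skuc \cite{QR} extended the theory of growth sequences to rings and
other classical structures, where the same problem about intermediate growth
arises. For rings we obtain a much wider gap. Our rings are associative with
identity, and $d$ and $\wh d$ are defined as for groups.

\begin{theorem}\label{t:rings}
There is an absolute constant $C$ such that if $n\ge2$ and $R_1,\dots,R_n$ are
rings, each generated by $k\ge1$ elements, and $\Lambda=R_1\times\dots\times R_n$,
then
$$d(\Lambda)\le \wh d(\Lambda)+k+C\big(\log(k+\log n)\big)^2 .$$
In particular, if $R$ is a finitely-generated ring with no non-zero finite
quotient, then $d(R^n)=O((\log\log n)^2)$.
\end{theorem}

We briefly describe the method. A tuple of elements that generates each factor
of $\G$ fails to generate $\G$ only if two of the factors have a non-trivial common
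quotient in which the images of the tuple agree. We measure this failure by the
largest number $L$ of factors that share such a quotient. There are two ways of
reducing $L$. The first is an application of the Chinese Remainder Theorem,
and halves $L$ at the cost of $k$ extra generators. The second uses a list of
$2^{O(t)}$ words whose values are well spread in {\em every} $k$-generator group
of order at least $2^t$. Once the small finite quotients have been dealt with,
this list brings $L$ down to $2^{O(t)}$ at the cost of about $2(\log n)/t$
generators. Balancing the two costs produces the square root. The list is
constructed with expander graphs, and analysed using the von Neumann trace.

The paper is organised as follows. Section~\ref{s:markings} introduces markings
and proves the halving lemma. Section~\ref{s:words} constructs the lists of words.
Theorems~\ref{t:main} and~\ref{t:product} are proved in Section~\ref{s:proof},
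and Theorem~\ref{t:rings} in Section~\ref{s:rings}.

\section{Markings and Common Quotients}\label{s:markings}

Throughout this section $G_1,\dots,G_n$ are perfect groups, $\G$ is their direct
product, and $a_{i,1},\dots,a_{i,k}$ are fixed generators of $G_i$. We write
$[n]=\{1,\dots,n\}$, and $F_m$ for the free group on $x_1,\dots,x_m$.

\subsection{The multiplicity of a marking}

\begin{definition}
A {\em marking of length} $m\ge k$ is a family of homomorphisms
$\phi_i:F_m\to G_i$, for $i\in[n]$, such that $\phi_i(x_l)=a_{i,l}$ for $l\le k$.
For non-empty $T\subseteq[n]$, let $K_T$ be the product of the normal subgroups
$\ker\phi_i$ with $i\in T$, and let $Q_T=F_m/K_T$. We call $T$ {\em dependent} if
$Q_T\ne1$. The {\em multiplicity} of the marking is the largest size of a
dependent set (or $0$ if there is none).
\end{definition}

For each $i\in T$, the map $F_m\to Q_T$ factors through $\phi_i$. In particular,
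$Q_T$ is generated by the images of $x_1,\dots,x_k$. Non-empty subsets of
dependent sets are dependent.

The next two lemmas are standard.

\begin{lemma}\label{l:comax}
{\rm (a)} Let $H\to G$ be an epimorphism onto a perfect group. If each of finitely
many normal subgroups of $H$ maps onto $G$, then so does their intersection.

{\rm (b)} Let $(M_\alpha)$ and $(N_\beta)$ be finite families of normal subgroups of
a perfect group $G$, with $M_\alpha N_\beta=G$ for all $\alpha,\beta$. Then
$(\bigcap M_\alpha)(\bigcap N_\beta)=G$.
\end{lemma}

\begin{proof}
An empty intersection is understood to be the whole group. If normal subgroups
$M$ and $N$ map onto $G$, then $[M,N]\le M\cap N$ maps onto $[G,G]=G$, and (a)
follows by induction. For (b), apply (a) to $G\to G/N_\beta$ to get
$(\bigcap M_\alpha)N_\beta=G$ for each $\beta$, and then apply it to
$G\to G/\bigcap M_\alpha$.
\end{proof}

\begin{lemma}\label{l:one}
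If there is a marking of length $m$ and multiplicity at most $1$, then
$d(\G)\le m$.
\end{lemma}

\begin{proof}
For $j\ne i$ we have $K_{\{i,j\}}=F_m$, so $\phi_i(\ker\phi_j)=G_i$. By
Lemma~\ref{l:comax}(a), $\phi_i$ maps $\bigcap_{j\neq i}\ker\phi_j$ onto $G_i$.
Hence the image of $(\phi_1,\dots,\phi_n):F_m\to\G$ contains every factor.
\end{proof}

\subsection{Halving the multiplicity}

The following lemma assumes nothing about the dependent sets other than their
size. Its proof exploits the linear order on $[n]$.

\begin{lemma}\label{l:halve}
Let $h\ge1$. A marking of length $m$ and multiplicity at most $2h$ extends to a
marking of length $m+k$ and multiplicity at most $h$.
\end{lemma}

\begin{proof}
For $i\in[n]$, define normal subgroups of $G_i$ by
$$A_i=\bigcap_{|T|=h+1,\ \min T=i}\phi_i(K_T),\qquad
B_i=\bigcap_{|T'|=h+1,\ \max T'=i}\phi_i(K_{T'}).$$
If $T$ and $T'$ occur in these intersections, then $T\cap T'=\{i\}$, so
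$|T\cup T'|=2h+1$ and $K_TK_{T'}=K_{T\cup T'}=F_m$. Therefore $A_iB_i=G_i$, by
Lemma~\ref{l:comax}(b). For each $l\le k$, choose $v_{i,l}\in A_i$ with
$v_{i,l}\equiv a_{i,l}$ modulo $B_i$. Extend $\phi_i$ to
$\psi_i:F_{m+k}\to G_i$ by setting $\psi_i(x_{m+l})=v_{i,l}$.

Let $T\subseteq[n]$ have $h+1$ elements, and let $Q$ be the quotient of $F_{m+k}$
associated with $T$ by the new marking. The map $F_{m+k}\to Q$ kills $K_T$. For each
$i\in T$, it therefore factors as $\psi_i$ followed by an epimorphism $G_i\to Q$
that kills $\phi_i(K_T)$. When $i=\min T$ this epimorphism kills $A_i$, so
$x_{m+l}=1$ in $Q$. When $i=\max T$ it kills $B_i$, so $x_{m+l}=x_l$ in $Q$.
Thus $x_1,\dots,x_k$ are all trivial in $Q$, and hence $Q=1$.
\end{proof}

\begin{proposition}\label{p:finish}
If there is a marking of length $m$ and multiplicity at most $L$, where $L\ge1$, then
$d(\G)\le m+k\lceil\log L\rceil$.
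\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:halve} $\lceil\log L\rceil$ times, and then Lemma~\ref{l:one}.
\end{proof}

Taking $m=k$ and $L=n$ recovers the classical logarithmic bound. To improve on
it, we need a short marking whose multiplicity is much smaller than $n$.

\section{Words that are Well Spread in Every Large Group}\label{s:words}

By a {\em list} we mean a family $(u_\omega)_{\omega\in\Omega}$ of elements of
$F_k$, indexed by a finite non-empty set; repetitions are allowed. The purpose
of this section is to prove the following result.

\begin{theorem}\label{t:words}
There is an absolute constant $D$ with the following property. For all integers
$k\ge1$ and $t\ge 36+2\log k$, there is a list $(u_\omega)_{\omega\in\Omega}$ in
$F_k$ with $|\Omega|=4kD^{24t}$ such that
$$|\{\omega\in\Omega \mid \pi(u_\omega)=g\}|\le 2^{-1-t/2}\,|\Omega|$$
for every epimorphism $\pi:F_k\to Q$ with $2^t\le|Q|\le\infty$, and every $g\in Q$.
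\end{theorem}

The point is the size of $\Omega$. A random walk on $Q=\Z$ needs $2^{\Theta(t)}$
steps to become this well spread, so the list of all its trajectories has doubly
exponential size. We thin it out with two devices from the theory of
derandomisation. The first is the derandomised squaring of Rozenman and
Vadhan \cite{RV}, viewed as a comparison of Laplacians as in \cite{MRSV}. The second
is sampling along walks in an expander \cite{AKS}, in an operator-valued form
similar to that of \cite{JMRW}. There is related work on random generation in
black-box groups \cite{Ba} and on permutation branching programs \cite{HPV}.
The difficulty in our setting is that $Q$ may be amenable, in which case no list
has a spectral gap. We deal with this by discarding a spectral subspace of small
von Neumann dimension.

\subsection{Averaging operators}

Fix an epimorphism $\pi:F_k\to Q$. Let $\lambda$ be the left regular representation
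of $Q$ on $H=\ell^2(Q)$, and write $\lambda(u)$ for $\lambda(\pi(u))$ when
$u\in F_k$. Let $\mathcal N$ be the algebra of bounded operators on $H$ that commute
with right translations. The functional $\tau(X)=\<X\delta_1,\delta_1\>$ is a trace
on $\mathcal N$. The {\em averaging operator} of a list is
$A=|\Omega|^{-1}\sum_\omega\lambda(u_\omega)$, and the proportion of indices with
$\pi(u_\omega)=g$ is $\tau(\lambda(g)^{-1}A)$.

Let $U_0$ be the list of size $4k$ consisting of $x_1^{\pm1},\dots,x_k^{\pm1}$ and
$2k$ copies of the identity. Let $A_0$ be its averaging operator and put
$\Delta_0=1-A_0$. Then $0\le\Delta_0\le1$, and
\begin{equation}\label{e:energy}
4k\<\Delta_0\xi,\xi\>=\sum_{l=1}^k\sum_{g\in Q}|\xi(\pi(x_l)g)-\xi(g)|^2 .
\end{equation}
Estimates of the following kind are well known (compare \cite{LO}); we give the
short proof.

\begin{lemma}\label{l:trace}
Let $\eta>0$, and let $P\in\mathcal N$ be the spectral projection of $\Delta_0$ for
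the interval $[0,\eta)$. Then $\tau(P)\le\max\{4/|Q|,\ 8\sqrt{k\eta}\}$.
\end{lemma}

\begin{proof}
Put $p=\tau(P)$ and $\xi=P\delta_1$, so that $\xi(1)=\|\xi\|^2=p$ and
$\<\Delta_0\xi,\xi\>\le\eta p$. Suppose that $p$ exceeds both bounds, and let
$\rho=\lfloor 4/p\rfloor$. Since $|Q|>\rho$, the ball of radius $\rho$ about $1$ in
the left Cayley graph of $Q$ has at least $\rho+1$ elements. For $g$ in this ball,
apply the Cauchy--Schwarz inequality along a geodesic from $1$ to $g$. By
(\ref{e:energy}),
$$|\xi(g)-p|^2\le \rho\cdot 4k\eta p\le16k\eta<p^2/4 .$$
Thus $|\xi|>p/2$ on the ball, and $p=\|\xi\|^2>(\rho+1)p^2/4>p$, which is absurd.
\end{proof}

\subsection{Expanders}

Put $\e=1/20$. For a finite set $\Omega$, let $J$ be the orthogonal projection of
$\ell^2(\Omega)$ onto the constants. We use the existence of expanders in the
following standard form.

\begin{proposition}\label{p:expander}
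There is an integer $D\ge2$ such that, for every finite non-empty set $\Omega$,
there is a symmetric $\Omega\times\Omega$ matrix $E$ for which $DE$ has
non-negative integer entries and row sums $D$, and $\|E-J\|\le\e$.
\end{proposition}

Indeed, there are regular multigraphs of one fixed degree, on any number of
vertices, with $\|E-J\|$ bounded away from $1$ (see \cite{HLW}), and one takes a
fixed power of these. We regard $DE$ as the adjacency matrix of a multigraph with
$D|\Omega|$ directed edges, and we fix one such graph for each size of $\Omega$.

Given a list $(u_\omega)_{\omega\in\Omega}$ with averaging operator $A$, let
$\mathcal H$ be the Hilbert space of functions $\Omega\to H$, where $\Omega$ has
the uniform probability measure. The matrices $E$ and $J$ act on $\mathcal H$,
and
\begin{equation}\label{e:mix}
(1-\e)(1-J)\le 1-E\le(1+\e)(1-J).
\end{equation}
Let $\iota:H\to\mathcal H$ be the isometric embedding as constant functions, and
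let $\Pi$ be the unitary operator $(\Pi f)(\omega)=\lambda(u_\omega)f(\omega)$.
Then $J=\iota\iota^*$ and $A=\iota^*\Pi\iota$.

\subsection{Repeated squaring}

Starting from $U_0$, define lists $U_j$ inductively. If
$U_j=(u_\omega)_{\omega\in\Omega_j}$, then $U_{j+1}$ consists of the words
$u_\omega^{-1}u_{\omega'}$, one for each directed edge $(\omega,\omega')$ of the
expander on $\Omega_j$. Thus $|\Omega_j|=4kD^j$, and the lists do not depend on
$Q$. Let $A_j$ be the averaging operator of $U_j$; it is self-adjoint.

\begin{lemma}\label{l:square}
Let $P$ be the spectral projection of $\Delta_0$ for $[0,(2/3)^j)$. Then
$\|A_j(1-P)\|\le0.83$.
\end{lemma}

\begin{proof}
Put $\Delta_i=1-A_i$. In the notation above, applied to $U_i$, we have
$A_{i+1}=\iota^*\Pi^*E\Pi\iota$ and $A_i^2=\iota^*\Pi^*J\Pi\iota$. So
(\ref{e:mix}) gives
$$(1-\e)(1-A_i^2)\le\Delta_{i+1}\le(1+\e)(1-A_i^2).$$
In particular $0\le\Delta_i\le1+\e$ for every $i$. Note that
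$1-A_i^2=\Delta_i(2-\Delta_i)$.

Let $\theta(x)=3x/(2+2x)$. For $0\le x\le1+\e$ we have $(1-\e)(2-x)(1+x)\ge3/2$,
whence $\Delta_{i+1}\ge\theta(\Delta_i)$. The function
$\theta(x)=\frac32(1-(1+x)^{-1})$ preserves the order on positive operators,
because inversion reverses the order on positive invertible operators. By induction,
$\Delta_j\ge\theta^j(\Delta_0)$, where $\theta^j$ is the $j$th iterate.

For $x>0$ we have $1/\theta(x)=\frac23(1/x)+\frac23$, so
$1/\theta^j(x)\le(2/3)^j/x+2$. Hence $\theta^j(x)\ge1/3$ when $x\ge(2/3)^j$, and
$\Delta_j\ge\frac13(1-P)$. It follows that
$$1-A_j^2=\Delta_j(2-\Delta_j)\ge(1-\e)\Delta_j\ge\tfrac{19}{60}(1-P).$$
Thus $\|A_j\xi\|^2\le\frac{41}{60}\|\xi\|^2$ whenever $P\xi=0$, and
$41/60<0.83^2$.
\end{proof}

\subsection{Products along walks}

\begin{proof}[{\bf Proof of Theorem~\ref{t:words}}]
Put $j=4t$ and $r=20t$, and write $U_j=(u_\omega)_{\omega\in\Omega_j}$. Let $\Omega$
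be the set of directed edge-paths of length $r$ in the expander on $\Omega_j$, so
that $|\Omega|=4kD^{24t}$. To a path with successive vertices
$\omega_1,\dots,\omega_{r+1}$ we assign the word $u_{\omega_1}\cdots u_{\omega_r}$.
The resulting list does not depend on $Q$. Its averaging operator is
$$B=\iota^*(\Pi E)^r\iota,$$
where $\iota$, $\Pi$ and $E$ are associated with $U_j$.

Let $P$ be as in Lemma~\ref{l:square}. Define
$$K=\iota(1-P)\iota^*,\qquad R=E-J,\qquad E_0=K+R,$$
so that $E=E_0+\iota P\iota^*$. The operator $K$ is supported on the constant
functions, and $R$ on their orthogonal complement, so $\|E_0\|\le1$. Moreover
$K\Pi K=\iota(1-P)A_j(1-P)\iota^*$, and therefore
$$\|E_0\Pi E_0\|\le\|K\Pi K\|+\|K\Pi R\|+\|R\Pi E_0\|\le0.83+2\e=0.93 .$$
Since $0.93^{10}<1/2$, we obtain $\|(\Pi E_0)^r\|\le2^{-t}$.

Telescoping the difference $(\Pi E)^r-(\Pi E_0)^r$ gives
$$B=\iota^*(\Pi E_0)^r\iota+\sum_{i=0}^{r-1}X_iPY_i,$$
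where $X_i=\iota^*(\Pi E_0)^i\Pi\iota$ and $Y_i=\iota^*(\Pi E)^{r-1-i}\iota$.
All of the operators involved commute with right translation by $Q$, so $X_i$ and
$Y_i$ are contractions in $\mathcal N$. For $g\in Q$, the trace property yields
$$|\tau(\lambda(g)^{-1}X_iPY_i)|
=|\<Y_i\lambda(g)^{-1}X_iP\delta_1,P\delta_1\>|\le\|P\delta_1\|^2=\tau(P).$$
Now $(2/3)^{4t}\le4^{-t}$ and $|Q|\ge2^t$, so Lemma~\ref{l:trace} gives
$\tau(P)\le8\sqrt k\,2^{-t}$. Consequently
$$\tau(\lambda(g)^{-1}B)\le2^{-t}+20t\cdot8\sqrt k\,2^{-t}\le161\,t\sqrt k\,2^{-t}.$$
Finally, $t\ge36+2\log k$ implies that $t\le2^{t/4}$ and $322\sqrt k\le2^{t/4}$.
The right-hand side is therefore at most $2^{-1-t/2}$.
\end{proof}

\section{The Proof of Theorem~\ref{t:product}}\label{s:proof}

We shall distribute the words of Theorem~\ref{t:words} among the factors at random.
The counting argument is the usual one for the existence of dispersers
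(compare \cite{Si}).

\begin{lemma}\label{l:random}
Let $\Omega$ be a set of size $N\ge1$, let $t>0$, and let $s>2(\log n)/t$ be an
integer. There are maps $f_1,\dots,f_s:[n]\to\Omega$ with the following property.
Whenever $\Theta_1,\dots,\Theta_s\subseteq\Omega$ each have size at most
$2^{-1-t/2}N$, fewer than $N$ indices $i$ satisfy $f_c(i)\in\Theta_c$ for all $c$.
\end{lemma}

\begin{proof}
Choose the values $f_c(i)$ independently and uniformly. There are at most $2^{sN}$
choices for the sets $\Theta_c$, and at most $n^N$ choices for a set of $N$ indices.
So the probability of failure is at most
$$2^{sN}\,n^N\,(2^{-1-t/2})^{sN}=(n\,2^{-st/2})^N<1 .\qedhere$$
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:product}}]
Let
$$t=\Big\lceil36+2\log k+\sqrt{(\log n)/k}\,\Big\rceil,\qquad
s=\lfloor2(\log n)/t\rfloor+1,\qquad r=\wh d(\G).$$
Let $(u_\omega)_{\omega\in\Omega}$ be the list from Theorem~\ref{t:words}, put
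$N=|\Omega|$, and let $f_1,\dots,f_s$ be as in Lemma~\ref{l:random}.

Let $M_i$ be the intersection of the normal subgroups of $G_i$ that have index less
than $2^t$. It has finite index, because $G_i$ is finitely-generated. Thus
$\prod_iG_i/M_i$ is a finite quotient of $\G$, and it is generated by the images
of $r$ elements $(b_{1,j},\dots,b_{n,j})\in\G$, where $1\le j\le r$. Define a marking
of length $m=k+r+s$ by
$$\phi_i(x_l)=a_{i,l},\qquad\phi_i(x_{k+j})=b_{i,j},\qquad
\phi_i(x_{k+r+c})=u_{f_c(i)}(a_{i,1},\dots,a_{i,k}).$$
We claim that its multiplicity is less than $N$.

Let $T$ be a dependent set containing distinct indices $i$ and $i'$. First we show
that $|Q_T|\ge2^t$. If not, then $F_m\to Q_T$ would factor through both $G_i/M_i$
and $G_{i'}/M_{i'}$. But $F_m$ maps onto the direct product of these two groups,
so the kernels of its maps to them together generate $F_m$. This would force
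$Q_T=1$.

Next, let $\Theta_c$ be the set of $\omega\in\Omega$ for which $u_\omega$ and
$x_{k+r+c}$ have the same image in $Q_T$. The map $F_k\to Q_T$ is onto, so
$|\Theta_c|\le2^{-1-t/2}N$ by Theorem~\ref{t:words}. For every $i\in T$ we have
$x_{k+r+c}^{-1}u_{f_c(i)}\in\ker\phi_i\le K_T$, and hence $f_c(i)\in\Theta_c$ for
all $c$. Lemma~\ref{l:random} now gives $|T|<N$, which proves the claim.

By Proposition~\ref{p:finish},
$$d(\G)\le r+k+s+k\lceil2+\log k+24t\log D\rceil .$$
Since $s\le2\sqrt{k\log n}+1$ and $kt\le37k+2k\log k+\sqrt{k\log n}$, the theorem
follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:main} and Corollary~\ref{c:gap}}]
A finitely-generated group $G$ with no non-trivial finite quotient is perfect,
and $\wh d(G^n)=0$ for all $n$. So Theorem~\ref{t:main} follows from
Theorem~\ref{t:product}. In cases (a) and (b) of the corollary, the lower bounds
were explained at the start of the introduction. The upper bounds are
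$d(G^n)\le n\,d(G)$ and Proposition~\ref{p:finish} respectively.
\end{proof}

\begin{remark}
The proof uses only those quotients of the factors that have order less than
$2^t$. So if a perfect $k$-generator group $G$ satisfies
$d(G^n)>C(\sqrt{k\log n}+k\log2k)$ for a single value of $n$, then $G$ has a
non-trivial quotient of order less than $2^{37}k^2\,2^{\sqrt{(\log n)/k}}$.
\end{remark}

What remains of the original problem can be stated as follows.

\begin{question}
Is there a finitely-generated group with no non-trivial finite quotient whose
growth sequence is unbounded? If so, can it have order $\sqrt{\log n}$?
\end{question}

\section{Direct products of rings}\label{s:rings}

In a ring, the coincidences among the elements of a subspace are governed by
linear relations. They can therefore be counted far more economically than in
Lemma~\ref{l:random}, and this accounts for the better bound in
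Theorem~\ref{t:rings}.

\subsection{Markings of rings}

Fix generators $a_{i,1},\dots,a_{i,k}$ of $R_i$. Markings are defined as in
Section~\ref{s:markings}, with the free ring $\Z\<x_1,\dots,x_m\>$ in place of
$F_m$. Now $K_T$ is the sum of the ideals $\ker\phi_i$ with $i\in T$, and $T$ is
dependent if the quotient $Q_T$ is non-zero.

\begin{proposition}\label{p:ringfinish}
If there is a marking of length $m$ and multiplicity at most $L$, where $L\ge1$, then
$d(\Lambda)\le m+\lceil\log L\rceil$.
\end{proposition}

\begin{proof}
When $L=1$ this is the Chinese Remainder Theorem. So it is enough to reduce the
multiplicity from at most $2h$ to at most $h$ by adding one letter. Define ideals
$A_i$ and $B_i$ of $R_i$ by the formulae in the proof of Lemma~\ref{l:halve}.
An ideal that is comaximal with each of finitely many ideals is comaximal with
their intersection, so $A_i+B_i=R_i$. Send $x_{m+1}$ to an element $v_i\in A_i$ with
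$v_i-1\in B_i$. If $|T|=h+1$, then in the new quotient associated with $T$, the
index $\min T$ gives $x_{m+1}=0$ and the index $\max T$ gives $x_{m+1}=1$.
Hence this quotient is zero.
\end{proof}

\subsection{A small subspace with large image}

The next construction alternates multiplication with compression, in the manner
of Forbes and Shpilka \cite{FS}. We begin with the compression step.

\begin{lemma}\label{l:compress}
Let $p$ be a prime and let $e\ge\log p$ be an integer. There is a set of at most
$4e^5$ matrices of size $e\times e^2$ over $\F_p$ with the following property.
If $e^2$ vectors in an $\F_p$-vector space span a subspace of dimension $\rho$,
then one of the matrices transforms them into $e$ vectors that span a subspace of
dimension $\min\{\rho,e\}$.
\end{lemma}

\begin{proof}
Whether a matrix succeeds depends only on the space of linear relations among the
given vectors, and there are at most $p^{e^4}\le2^{e^5}$ such spaces. A uniformly
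random matrix produces $e$ independent uniformly random elements of the span. So it
succeeds with probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$. Since
$2^{e^5}(3/4)^{4e^5}<1$, some choice of $4e^5$ matrices works in all cases.
\end{proof}

\begin{proposition}\label{p:subspace}
Let $p$ be a prime and let $e\ge\max\{k+1,\log p\}$ be an integer. Put
$b=\lceil\log e\rceil$ and $N=e(b+1)(4e^5)^b$. Then there is a subspace $W$ of
$\F_p\<x_1,\dots,x_k\>$, of dimension at most $N$, whose image has dimension at
least $e$ in every quotient algebra of dimension at least $e$.
\end{proposition}

\begin{proof}
We define sets $\mathcal L_j$ of $e$-tuples of polynomials. Let $\mathcal L_0$
consist of the single tuple $(1,x_1,\dots,x_k,0,\dots,0)$. To obtain
$\mathcal L_{j+1}$, take each tuple in $\mathcal L_j$, form the $e^2$ products of
ordered pairs of its entries, and apply each of the matrices from
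Lemma~\ref{l:compress}. Let $W$ be the span of all entries of the tuples in
$\mathcal L_0,\dots,\mathcal L_b$. Then $\dim W\le N$.

Let $A$ be a quotient algebra of dimension at least $e$, and let $A_{\le i}$ be the
image of the polynomials of degree at most $i$. Suppose that the image of $W$
has dimension less than $e$. We claim that for each $j\le b$, the image of some
tuple in $\mathcal L_j$ spans $A_{\le2^j}$. This is clear for $j=0$. If it holds
for some $j<b$, then the products of pairs of entries of that tuple span
$A_{\le2^{j+1}}$. So some tuple in $\mathcal L_{j+1}$ spans a subspace of
$A_{\le2^{j+1}}$ of dimension $\min\{\dim A_{\le2^{j+1}},e\}$. This dimension is
less than $e$, so the subspace is the whole of $A_{\le2^{j+1}}$, as claimed.

Taking $j=b$ gives $\dim A_{\le e}<e$. But the chain
$A_{\le0}\subseteq A_{\le1}\subseteq\cdots$ increases strictly until it reaches
$A$, so $\dim A_{\le e}\ge e$. This contradiction completes the proof.
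\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:rings}}]
Put $e=k+\lceil2\log n\rceil$. Let $N$ be as in Proposition~\ref{p:subspace}, and
put $L=2N+2$. For each prime $p\le n$, let $W_p$ be the subspace given by that
proposition.

We first choose $w_1^{(p)},\dots,w_n^{(p)}\in W_p$ so that no coset of a subspace of
codimension at least $e$ in $W_p$ contains $w_i^{(p)}$ for $L$ different indices
$i$. It is enough to consider subspaces of codimension exactly $e$, and there are
at most $p^{Ne}$ of these. If the $w_i^{(p)}$ are chosen independently and uniformly,
then since $n\le p^{e/2}$, the probability of failure is at most
$$p^{Ne}\binom nL p^{-e(L-1)}<p^{Ne+eL/2-e(L-1)}=1 .$$
So the choice is possible. By the Chinese Remainder Theorem there are polynomials
$w_i\in\Z\<x_1,\dots,x_k\>$ that reduce to $w_i^{(p)}$ for every prime $p\le n$.

Let $I_i$ be the intersection of the ideals of $R_i$ that have index at most $n^e$.
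Since $R_i$ is finitely-generated, $R_i/I_i$ is finite. Put $r=\wh d(\Lambda)$, and
choose $r$ elements $(b_{1,j},\dots,b_{n,j})$ of $\Lambda$ whose images generate
$\prod_iR_i/I_i$. Define a marking of length $k+r+2$ by letting $\phi_i$ send the
free generators to
$$a_{i,1},\dots,a_{i,k},\quad b_{i,1},\dots,b_{i,r},\quad i\cdot1,\quad
w_i(a_{i,1},\dots,a_{i,k}).$$

Let $T$ be a dependent set containing distinct indices $i$ and $i'$, and let $A$ be
a simple quotient of $Q_T$. We have $i\cdot1=i'\cdot1$ in $A$, so $A$ has prime
characteristic $p\le n$. As in the proof of Theorem~\ref{t:product}, the map from the
free ring to $A$ cannot factor through both $R_i/I_i$ and $R_{i'}/I_{i'}$. Hence
$|A|>n^e\ge p^e$. The algebra $A$ is generated by the images of $x_1,\dots,x_k$, so
the kernel of $W_p\to A$ has codimension at least $e$. The elements $w_j^{(p)}$ with
$j\in T$ all have the same image in $A$, and therefore $|T|<L$.

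Proposition~\ref{p:ringfinish} now gives
$d(\Lambda)\le r+k+2+\lceil\log L\rceil$. Since $\log L=O((\log e)^2)$, this is the
required bound. If $R$ has no non-zero finite quotient then $\wh d(R^n)=0$, and the
last assertion follows.
\end{proof}

\end{document}
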